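# One identity proves the Anderson–Craciun–Kurtz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Craciun and Kurtz showed that a complex balanced mass-action network has a stationary distribution that is a product of Poisson laws. The known complete proof verifies the master equation, excludes explosion by a separate argument, and then applies the theory of countable Markov chains. We replace these stages by a one-line identity: if $A$ is the generator and $Z$ is the Poisson vector, then $\mathbb E\,Ag(Z)=0$ for every bounded $g$. Three choices of $g$ give the master equation, stationarity together with non-explosion, and the list of all stationary distributions. The only fact about the process that we need comes from conditioning on its first jump.

## 1. The theorem

Let $\mathbb N=\{0,1,2,\dots\}$. For vectors write $x!=\prod_i x_i!$ and $c^x=\prod_i c_i^{x_i}$. A reaction network is a finite list of reactions $y_k\to y_k'$ between distinct *complexes* $y_k,y_k'\in\mathbb N^m$, with rate constants $\kappa_k>0$. Put $\zeta_k=y_k'-y_k$.

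The stochastic mass-action system is the Markov chain $X$ on $\mathbb N^m$ that jumps from $x$ to $x+\zeta_k$ at rate
$$
\lambda_k(x)=\kappa_k\frac{x!}{(x-y_k)!}\quad\text{if }x\ge y_k,\qquad \lambda_k(x)=0\quad\text{otherwise}.
$$
Its total jump rate and its generator are
$$
q(x)=\sum_k\lambda_k(x),\qquad Ag(x)=\sum_k\lambda_k(x)\,[g(x+\zeta_k)-g(x)],
$$
where terms of rate zero are omitted. We do not assume that the explosion time $T$ is infinite. For bounded $f$ we set
$$
P_tf(x)=\mathbb E_x[f(X_t);\,t<T].
$$

Write $\rho(f)=\sum_x\rho(x)f(x)$. A probability distribution $\rho$ can be called stationary in two senses:

- **(M)** It solves the stationary master equation: $\rho(A1_x)=0$ for all $x$.
- **(S)** The process preserves it: $\rho(P_t1_x)=\rho(x)$ for all $x$ and all $t\ge0$.

For $c\in\mathbb R^m_{>0}$ put $w_k=\kappa_kc^{y_k}$. The vector $c$ is *complex balanced* if $\sum_{k:\,y_k'=y}w_k=\sum_{k:\,y_k=y}w_k$ for every complex $y$. Equivalently,
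$$
\sum_k w_k\,[G(y_k')-G(y_k)]=0\quad\text{for every function $G$ on the complexes.}\tag{1}
$$

**Theorem.** *Let $c\in\mathbb R^m_{>0}$ be complex balanced, and let*
$$
\pi(x)=\prod_{i=1}^m e^{-c_i}\frac{c_i^{x_i}}{x_i!},\qquad x\in\mathbb N^m.
$$

*(a) The distribution $\pi$ satisfies* (M).

*(b) The distribution $\pi$ satisfies* (S), *and the chain does not explode from any initial state.*

*(c) Every communicating class $\Gamma$ is closed. The stationary distributions, in either sense, are exactly the mixtures of the distributions $\pi_\Gamma=\pi(\,\cdot\mid\Gamma)$. In particular, $\pi_\Gamma(x)=M_\Gamma\,c^x/x!$, with $M_\Gamma$ a normalizing constant, is the unique stationary distribution on $\Gamma$. If $\mathbb N^m$ is irreducible, then $\pi$ is the unique stationary distribution.*

This contains the main theorem of Anderson, Craciun and Kurtz [1, Theorem 4.1] under both readings of "stationary". It also contains the non-explosion theorem of Anderson, Cappelletti, Koyama and Kurtz [2, Theorem 3].

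## 2. Previous proofs, and what is new

The theorem has precursors in Kelly [8, Chapter 8] and, under detailed balance, in Whittle [15]. The proof in [1] substitutes $\pi$ into the master equation, cancels factorials, and groups the terms by complex. Sontag [14] gives an exposition of the same calculation. Baez and Fong [4] translate it into creation and annihilation operators acting on generating functions.

These calculations establish (M). But (M) does not imply (S), even for mass-action systems: [2] exhibits one that explodes although its master equation has a stationary probability solution. That paper supplies the missing non-explosion argument for complex balanced systems. Maas and Mielke [9] treat the detailed balanced case using the Trotter product formula. Peng, Deng, Zou and Li [13] have recently obtained non-explosion and positive recurrence for all weakly reversible networks, by a much longer argument.

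The simplest earlier proof of the full theorem that I know has five stages.

1. Verify (M), as in [1] or [4].
2. Use the theorem that complex balance implies weak reversibility, quoted in [1, Theorem 3.2], to show that communicating classes are closed.
3. Check that $\pi(q)<\infty$, using the moments of the Poisson law.
4. Deduce non-explosion. The proof of [2, Theorem 2] constructs a stationary solution of a stochastic equation. The remark following it gives a shorter way: $\pi q$ is a finite invariant measure for the jump chain, so that chain is recurrent, and recurrent chains do not explode.
5. Apply the theorems that, for an irreducible non-explosive chain, a probability solution of (M) satisfies (S) and is unique [12, Section 3.5].

**What is new is the proof.** We do the Poisson computation once, for an arbitrary bounded test function. This removes the indicator functions and the regrouping from stage 1. More importantly, it allows the test function $P_sf$, which is bounded whether or not the chain explodes. Stationarity and non-explosion then follow together in one further line.

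The proof uses no weak reversibility, recurrence theory, explosion criterion or auxiliary process, and no theorem relating (M) to (S). For part (a) alone the gain is modest, since the earlier calculations are already short and rest on the same cancellation. The main gain is that (b) now costs hardly more than (a).

The ingredients are classical. Equation (3) below is the Poisson shift identity of Mecke [11] and Chen [5]. The case $g(x)=z^x$ of (4) is the generating-function formula in [4]. Differentiating a semigroup is a standard way to prove invariance; it usually requires a core for the generator, a question that does not arise here. Balancing the flux across a cut is familiar from [8, Chapter 1]. To my knowledge they have not been combined into this proof before.

## 3. Proof of the theorem

We first recall Kolmogorov's backward equation, which holds with or without explosion. For bounded $f$, conditioning on the first jump gives
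$$
e^{q(x)t}P_tf(x)=f(x)+\int_0^te^{q(x)s}\sum_k\lambda_k(x)\,P_sf(x+\zeta_k)\,ds .
$$
Thus $t\mapsto P_tf(x)$ is continuous for every $x$. The integrand is therefore continuous, and differentiating gives
$$
\frac{d}{dt}P_tf(x)=AP_tf(x).\tag{2}
$$

### The identity

Reaction $k$ can fire only at states $u+y_k$ with $u\in\mathbb N^m$, and it takes $u+y_k$ to $u+y_k'$. The vector $u$ counts the molecules that take no part in the reaction. Cancelling $(u+y_k)!$ gives
$$
\pi(u+y_k)\,\lambda_k(u+y_k)=w_k\,\pi(u).\tag{3}
$$
Let $Z$ have law $\pi$. Summing (3) over $u$ and $k$ gives $\mathbb E\,q(Z)=\sum_kw_k<\infty$. For any bounded $g$, multiplying (3) by $g(u+y_k')-g(u+y_k)$ before summing gives
$$
\boxed{\ \mathbb E\,Ag(Z)=\sum_kw_k\,\big[\mathbb E\,g(Z+y_k')-\mathbb E\,g(Z+y_k)\big]=0.\ }\tag{4}
$$
The last equality is (1) with $G(y)=\mathbb E\,g(Z+y)$.

### (a) Take $g=1_x$

Then (4) is (M).

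### (b) Take $g=P_sf$

For bounded $f$, equations (2) and (4) give
$$
\mathbb E\,P_tf(Z)-\mathbb E f(Z)=\int_0^t\mathbb E\,AP_sf(Z)\,ds=0 .
$$
Fubini's theorem applies because $|AP_sf|\le2\|f\|_\infty\,q$. The choice $f=1_x$ gives (S). The choice $f=1$ gives $\sum_x\pi(x)\,\mathbb P_x(T>t)=1$ for all $t$. Since $\pi>0$ everywhere, $T=\infty$ almost surely from every state.

### (c) Take $g=1_B$

Earlier proofs obtain this part from general theory. We derive it from (4) so that nothing needs to be quoted. For sets of states $B,D$, define the flux
$$
F_\rho(B,D)=\sum_{x\in B}\ \sum_{k:\,x+\zeta_k\in D}\rho(x)\lambda_k(x).
$$
With $g=1_B$, identity (4) reads
$$
F_\pi(B,B^c)=F_\pi(B^c,B)<\infty.\tag{5}
$$

*Classes.* By (5) and $\pi>0$, if no jump leaves $B$ then no jump enters $B$. Take $B$ to be the set of states reachable from $x'$. It follows that any state that can jump to $x'$ is reachable from $x'$. So all communicating classes are closed. The equations (M) and (S) at $x$ therefore involve only the values of $\rho$ on the class of $x$. Hence every $\pi_\Gamma$, and every mixture of them, satisfies both.

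*Uniqueness.* Let $\rho$ satisfy (M) or (S). In both cases
$$
\rho(A1_x)\le0\quad\text{for all }x,\tag{6}
$$
that is, the flux into each state is at most the flux out of it. To see this under (S), let $D$ be the finite set consisting of $x$ and the states that can jump to $x$. Then $\sum_{z\in D}\rho(z)P_t1_x(z)\le\rho(x)$, with equality at $t=0$. Differentiating at $t=0$ gives (6).

Fix $a>0$ and let $B=\{x:\rho(x)<a\pi(x)\}$. Sum (6) over $x\in B$ and cancel the term $F_\rho(B,B)\le a\,\pi(q)<\infty$. This gives $F_\rho(B^c,B)\le F_\rho(B,B^c)$. If some jump left $B$, then (5) would give the opposite strict inequality:
$$
F_\rho(B,B^c)<aF_\pi(B,B^c)=aF_\pi(B^c,B)\le F_\rho(B^c,B).
$$
So $\{\rho/\pi<a\}$ is closed for every $a>0$. Hence $\rho/\pi$ is constant on each class, and $\rho=\sum_\Gamma\rho(\Gamma)\,\pi_\Gamma$. ∎

## 4. The other forms of the theorem

### Deficiency zero

The reaction graph has the complexes as vertices and the reactions as edges. Suppose it has $n$ vertices and $\ell$ connected components, and let $s=\dim\operatorname{span}\{\zeta_k\}$. The network is *weakly reversible* if every component is strongly connected. It has *deficiency zero* if $n=\ell+s$.

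**Corollary** ([1, Theorem 4.2]). *A weakly reversible network of deficiency zero has a complex balanced $c\in\mathbb R^m_{>0}$ for every choice of rate constants. So the Theorem applies to it.*

The existence of $c$ is due to Horn [7] and Feinberg [6], and is quoted in [1]. We include the classical argument for completeness.

*Proof.* On each component, the rates $\kappa_k$ define a finite irreducible Markov chain on the complexes. Such a chain has a strictly positive stationary vector. So there is a function $r>0$ on the complexes with
$$
\sum_{k:\,y_k'=y}\kappa_k\,r(y_k)=\sum_{k:\,y_k=y}\kappa_k\,r(y_k)\quad\text{for every complex }y.\tag{7}
$$
Let $L$ be the space of functions on the complexes of the form $y\mapsto h\cdot y+b(y)$, where $h\in\mathbb R^m$ and $b$ is constant on components. On $L$, the linear map $G\mapsto(G(y_k')-G(y_k))_k$ has a kernel of dimension $\ell$. Its image is $\{(h\cdot\zeta_k)_k:h\in\mathbb R^m\}$, which has dimension $s$. Thus $\dim L=\ell+s=n$, and $L$ contains every function on the complexes.

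Write $\log r(y)=h\cdot y+b(y)$ and put $c_i=e^{h_i}$. On each component, $c^y$ is a constant multiple of $r(y)$. So (7) says that $c$ is complex balanced. ∎

### Volume scaling

Replacing $\kappa_k$ by $\kappa_kV^{1-\sum_i y_{ki}}$ and $c$ by $Vc$ multiplies every $w_k$ by $V$, and so preserves (1). The Theorem then gives the Poisson law with mean $Vc$, which is [1, Theorem 4.3].

### General kinetics

The most general rates in [1, Section 6] (see also [10]) are
$$
\lambda_k(x)=\kappa_k\frac{\theta(x)}{\theta(x-y_k)}\quad\text{if }x\ge y_k,\qquad\lambda_k(x)=0\quad\text{otherwise},
$$
where $\theta:\mathbb N^m\to(0,\infty)$. Let $c$ be complex balanced and put $\mu(x)=c^x/\theta(x)$. Then $\mu$ satisfies (3).

The proof in Section 3 used the form of the rates only through (3) and their vanishing unless $x\ge y_k$. So **if $\mu$ is summable, the whole Theorem holds for its normalization, with the same proof.** This includes non-explosion, which Anderson and Nguyen [3] proved when $\theta(x)=\prod_i\prod_{j=1}^{x_i}\theta_i(j)$ and each $\theta_i(j)\to\infty$.

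If $\mu$ is not summable, the computation (4) still applies to $g=1_x$, with sums against $\mu$ in place of expectations, because only finitely many terms are nonzero. So $\mu$ solves the master equation. The possible jumps are the same as for mass action, so the classes are closed by (c). Hence, if $\mu$ is summable on a class $\Gamma$, its normalized restriction to $\Gamma$ satisfies (M), as found in [1].

In this last case (S) can fail. Take $S_1\rightleftarrows2S_1+S_2$ with unit rate constants and $c=(1,1)$. Take $\theta$ of the product form above, with $\theta_1(j)=4^j$ and $\theta_2(j)=4^{-j}/2$. On the class $\{(j+1,j):j\in\mathbb N\}$, the measure $\mu$ is proportional to $2^{-j}$, so it is summable.

On this class the index $j$ increases at rate $4^{j+1}$ and, for $j\ge1$, decreases at half that rate. The jump chain is a biased random walk that visits each state at most three times in expectation. Therefore $\mathbb E\,T\le\sum_{j\ge0}3\cdot4^{-j-1}=1$, and no distribution on this class satisfies (S). So the distinction between (M) and (S) matters even within the framework of [1].
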